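\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=1in, bottom=1in, left=0.9in, right=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of symbolic power containments]{A short proof of symbolic power containments in Gorenstein rings in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

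\begin{abstract}
Grifo, Ma, and Schwede proved that an ideal of finite projective dimension in an $F$-finite Gorenstein ring $R$ satisfies Harbourne's containment if its quotient is $F$-pure, and a tighter containment if its quotient is strongly $F$-regular. We prove both statements by one short argument. It consists of the pigeonhole principle and two applications of a single fact: a map from $F^e_*R$ to a finitely generated module of finite projective dimension lifts to any free cover of that module.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a radical ideal in a Noetherian ring $R$. The symbolic power $Q^{(n)}$ is the set of elements that lie in $Q^n$ after localization at each minimal prime of $Q$. It contains $Q^n$, and the containment problem is to decide how large $a$ must be for $Q^{(a)}\subseteq Q^n$ to hold. The known bounds depend on the \emph{big height} $h$ of $Q$, the largest height of one of its minimal primes. In a regular ring one always has $Q^{(hn)}\subseteq Q^n$, by work of Ein--Lazarsfeld--Smith \cite{ELS}, Hochster--Huneke \cite{HH}, Ma--Schwede \cite{MS}, and Murayama \cite{Mur}.

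Harbourne \cite{Primer} proposed lowering $hn$ to $hn-h+1$. This fails in general \cite{DST}, although a recent preprint of Bisui, H\`a, and Mahato \cite{BHM} obtains it for $n\gg0$. For regular rings of characteristic $p$, Grifo and Huneke \cite{GH} proved it for all $n$ when $R/Q$ is $F$-pure, and found a better bound when $R/Q$ is strongly $F$-regular. Grifo, Ma, and Schwede then allowed $R$ to be singular. The purpose of this note is to give a simpler proof of their theorem.

\begin{theoremx}[{\cite[Theorem 3.11]{GMS}}]\label{thm.A}
Suppose that $R$ is an $F$-finite Gorenstein ring of characteristic $p>0$, and that $Q$ is an ideal of big height $h$ with $\pd(R/Q)<\infty$. For every $n\geq1$:
\begin{enumerate}
\item $Q^{(hn-h+1)}\subseteq Q^n$ if $R/Q$ is $F$-pure;
\item $Q^{((h-1)(n-1)+1)}\subseteq Q^n$ if $R/Q$ is strongly $F$-regular and $h\geq2$.
\end{enumerate}
\end{theoremx}

We obtain it by iterating the following containments.

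\begin{theoremx}[Theorem \ref{thm.Step}]\label{thm.B}
For $R$, $Q$, and $h$ as in Theorem \ref{thm.A} and every $n\geq1$:
\begin{enumerate}
\item $Q^{(n+h)}\subseteq Q\,Q^{(n)}$ if $R/Q$ is $F$-pure;
\item $Q^{(n+h-1)}\subseteq Q\,Q^{(n)}$ if $R/Q$ is strongly $F$-regular and $h\geq2$.
\end{enumerate}
\end{theoremx}

For regular rings, part (1) is due to Grifo \cite[Theorem 2.11]{Gri} and part (2) to Grifo and Huneke \cite[Theorem 4.1]{GH}. For Gorenstein rings, part (2) is a step in the proof in \cite{GMS}, while part (1) is not stated there.

The proof in \cite{GMS} lifts a splitting of $R/Q$ to a map $\varphi\colon F^e_*R\to R$ using Grothendieck duality in the derived category. It then writes $\varphi$ in terms of a generator of $\Hom_R(F^e_*R,R)$, in the manner of Fedder \cite{Fed}, and estimates colon ideals. The estimates, which differ in the two cases, rely on the associated primes of the Frobenius powers $Q^{[p^e]}$ and of the ideals $I_e(Q^{(n)})$, and on reductions of ideals.

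Our observation is that everything after the lifting can be replaced by \emph{lifting a second time}. For $a\in Q$, the map $\varphi(F^e_*(a\,\cdot\,))$ takes values in $Q=(f_1,\dots,f_m)$, which also has finite projective dimension. It therefore lifts along $R^m\to Q$, that is,
\[
\varphi(F^e_*(a\,\cdot\,))=f_1\psi_1+\dots+f_m\psi_m\qquad\text{with }\psi_i\in\Hom_R(F^e_*R,R).
\]
The $f_i$ supply the factor $Q$ in $Q\,Q^{(n)}$. What remains is to show that certain values of the $\psi_i$ lie in $Q^{(n)}$, and this is a count of exponents at the minimal primes of $Q$. None of the tools listed in the previous paragraph is needed.

The other ingredients are not new. The pigeonhole estimate is that of \cite[Lemma 2.4]{HH}, in the form used in \cite[Lemma 2.9]{GMS}. The two ways of factoring a $p^e$-th power in the proof of Theorem \ref{thm.Step} come from \cite[Theorem 2.11]{Gri} and \cite[Lemma 4.2]{GH}. The vanishing of $\Ext$ behind both liftings is classical; see \cite{AB} and Remark \ref{rmk.Lift}. We reprove these ingredients, and quote only two textbook facts, stated in Section 2. The proof is completed in Section 3, and Section 4 recalls two examples that show its limits. All rings are commutative and Noetherian of prime characteristic $p$, all ideals called $Q$ are proper, and $q=p^e$ with $e\geq1$.

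\section{Preliminaries}

We write $F^e_*R$ for $R$ with the module structure $r\cdot F^e_*s=F^e_*(r^qs)$, and call $R$ \emph{$F$-finite} when this module is finitely generated. The ideal generated by the $q$-th powers of the elements of an ideal $I$ is denoted $I^{[q]}$.

\begin{definition}
An $F$-finite ring $S$ is \emph{$F$-pure} if for every $e$ some $\phi\in\Hom_S(F^e_*S,S)$ has $\phi(F^e_*1)=1$. It is \emph{strongly $F$-regular} if for every $c$ outside the minimal primes of $S$ there are $e$ and $\phi\in\Hom_S(F^e_*S,S)$ with $\phi(F^e_*c)=1$.
\end{definition}

Either condition makes Frobenius injective, so the ideal $Q$ in Theorem \ref{thm.A} is radical. For a radical ideal $Q$,
\[
Q^{(n)}=\{r\in R : r/1\in P^nR_P\text{ for every minimal prime $P$ of $Q$}\}.
\]
In particular $Q^{(1)}=Q$ and $Q^{(a)}Q^{(b)}\subseteq Q^{(a+b)}$. The two facts we quote are the following.
\begin{enumerate}
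\item[(a)] A local ring whose residue field has finite projective dimension is regular \cite[Theorem 2.2.7]{BH}.
\item[(b)] If $M$ is a finitely generated maximal Cohen--Macaulay module over a Gorenstein local ring $R$, then $\Ext^i_R(M,R)=0$ for all $i>0$ \cite[Theorems 3.3.7 and 3.3.10]{BH}.
\end{enumerate}

\begin{lemma}\label{lem.Pigeonhole}
Let $Q\subseteq R$ be a radical ideal of big height $h$ with $\pd(R/Q)<\infty$. Let $n\geq1$ and $\ell=q(n+h-1)-h+1$. Then $\psi(F^e_*Q^{(\ell)})\subseteq Q^{(n)}$ for every $\psi\in\Hom_R(F^e_*R,R)$.
\end{lemma}

\begin{proof}
Let $y\in Q^{(\ell)}$ and let $P$ be a minimal prime of $Q$. The residue field of $R_P$ is $(R/Q)_P$, so $R_P$ is regular by (a), and $PR_P=(z_1,\dots,z_d)$ with $d\leq h$. For a monomial $z_1^{b_1}\cdots z_d^{b_d}$ of degree $\ell$ we have
\[
\sum_i\left\lfloor \frac{b_i}{q}\right\rfloor\geq\frac{\ell-h(q-1)}{q}=n-1+\frac1q,
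\]
so the integer on the left is at least $n$. Hence $P^\ell R_P\subseteq(P^n)^{[q]}R_P$, and $u^qy\in(P^n)^{[q]}$ for some $u\notin P$. By linearity, $u\,\psi(F^e_*y)=\psi(F^e_*(u^qy))\in P^n$. As this holds for every $P$, we get $\psi(F^e_*y)\in Q^{(n)}$.
\end{proof}

\section{Ideals of finite projective dimension}

In this section we prove the lifting lemma and then apply it twice, once to $R\to R/Q$ and once to $R^m\to Q$.

\subsection{Lifting maps to a free cover}

\begin{lemma}\label{lem.Lift}
Let $R$ be an $F$-finite Gorenstein ring, and let $\pi\colon R^m\to N$ be a surjection onto a module of finite projective dimension. Then every $R$-linear map $F^e_*R\to N$ factors through $\pi$.
\end{lemma}

\begin{proof}
Put $M=F^e_*R$. For each maximal ideal $\m$, the module $M_\m=F^e_*(R_\m)$ is maximal Cohen--Macaulay, because the $q$-th powers of a regular sequence form a regular sequence. Thus $\Ext^i_R(M,R)=0$ for $i>0$ by (b).

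It follows by induction on $\pd K$ that $\Ext^i_R(M,K)=0$ for all $i>0$ and all finitely generated $K$ of finite projective dimension. Indeed, this is clear for projective $K$, and an exact sequence $0\to K'\to R^t\to K\to0$ gives $\Ext^i_R(M,K)\cong\Ext^{i+1}_R(M,K')$. Taking $K=\ker\pi$ and $i=1$ shows that $\Hom_R(M,R^m)\to\Hom_R(M,N)$ is surjective.
\end{proof}

\begin{remark}\label{rmk.Lift}
The case $N=R/Q$ recovers \cite[Lemma 3.1]{GMS}. The vanishing of $\Ext^i_R(F^e_*R,R)$ also underlies the proof given there and Iyengar's alternative proof \cite[Remark 3.2]{GMS}. The obstruction group $\Ext^1_R(F^e_*R,Q)$ appears in \cite[Lemma 4.5]{GMS}, in connection with the Jacobian ideal.
\end{remark}

\subsection{Applications to symbolic powers}

\begin{thm}\label{thm.Step}
Let $R$ be an $F$-finite Gorenstein ring and $Q$ an ideal of big height $h$ with $\pd(R/Q)<\infty$. Assume one of the following:
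\begin{enumerate}
\item $R/Q$ is $F$-pure and $s=h$;
\item $R/Q$ is strongly $F$-regular, $h\geq2$, and $s=h-1$.
\end{enumerate}
Then $Q^{(n+s)}\subseteq Q\,Q^{(n)}$ for all $n\geq1$.
\end{thm}

\begin{proof}
Fix $x\in Q^{(n+s)}$. We first choose $c\in R$, $q=p^e$, and a linear map $\phi\colon F^e_*(R/Q)\to R/Q$ such that
\begin{equation}\label{eq.Choice}
\phi(F^e_*\overline{c})=1\qquad\text{and}\qquad cx^q\in Q\,Q^{(\ell)},\quad\text{where }\ell=q(n+h-1)-h+1.
\end{equation}
In case (1), take $c=1$ and $q\geq n+1$. The map $\phi$ exists by $F$-purity, and $x^q=x\cdot x^{q-1}$ lies in $Q\,Q^{(\ell)}$ because $(n+h)(q-1)-\ell=q-n-1\geq0$. In case (2), prime avoidance gives $c$ outside the minimal primes of $Q$ with $cx\in Q^{n+h-1}$, and strong $F$-regularity gives $e$ and $\phi$. Since $h\geq2$,
\[
cx^q=(cx)\,x^{q-1}\in Q\,Q^{n+h-2}\,Q^{((n+h-1)(q-1))}\subseteq Q\,Q^{(q(n+h-1)-1)}\subseteq Q\,Q^{(\ell)}.
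\]

Apply Lemma \ref{lem.Lift} to $R\to R/Q$. It lifts the composition $F^e_*R\to F^e_*(R/Q)\xrightarrow{\phi}R/Q$ to a map $\varphi\colon F^e_*R\to R$, which satisfies
\[
\varphi(F^e_*Q)\subseteq Q\qquad\text{and}\qquad 1-\varphi(F^e_*c)\in Q.
\]

Now let $a\in Q$. The linear map $F^e_*r\mapsto\varphi(F^e_*(ar))$ takes values in $Q$, and $\pd Q<\infty$. Apply Lemma \ref{lem.Lift} again, to the surjection $R^m\to Q$ given by generators $f_1,\dots,f_m$ of $Q$. We obtain $\psi_1,\dots,\psi_m\in\Hom_R(F^e_*R,R)$ with
\[
\varphi(F^e_*(ar))=\sum_i f_i\,\psi_i(F^e_*r)\qquad\text{for all }r\in R.
\]
If $r\in Q^{(\ell)}$, then the right side lies in $Q\,Q^{(n)}$ by Lemma \ref{lem.Pigeonhole}. Since $a\in Q$ was arbitrary and $\varphi$ is additive, $\varphi$ maps $F^e_*(Q\,Q^{(\ell)})$ into $Q\,Q^{(n)}$.

Finally, $\varphi(F^e_*(cx^q))=x\,\varphi(F^e_*c)$, so
\[
x=\varphi(F^e_*(cx^q))+\bigl(1-\varphi(F^e_*c)\bigr)\,x.
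\]
The first term is in $Q\,Q^{(n)}$ by \eqref{eq.Choice} and the previous paragraph. The second is in $Q\,Q^{(n)}$ because $x\in Q^{(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
With $s$ as in Theorem \ref{thm.Step}, both parts assert that $Q^{(s(n-1)+1)}\subseteq Q^n$. For $n=1$ this is the equality $Q^{(1)}=Q$. If it holds for $n$, then Theorem \ref{thm.Step} gives
\[
Q^{(sn+1)}\subseteq Q\,Q^{(s(n-1)+1)}\subseteq Q^{n+1}.\qedhere
\]
\end{proof}

\section{Examples}

Let $k$ be a perfect field of characteristic $p$. The first example shows that finite projective dimension is needed for more than the regularity of $R$ at the minimal primes of $Q$. The second shows that the two cases of Theorem \ref{thm.Step} require different values of $s$.

\begin{example}[{\itshape cf.} {\cite[Example 6.1]{GMS}}]
Take $R=k[x,y,z]/(xy-z^2)$ and $Q=(x,z)$. Then $R$ is Gorenstein, $R/Q=k[y]$ is $F$-pure, and $h=1$. The ring $R_Q$ is regular, so the proof of Lemma \ref{lem.Pigeonhole} still applies. However, $xy=z^2$ gives $x\in Q^{(2)}$, while $x\notin Q^2$ for degree reasons. Here $\pd(R/Q)=\infty$, and it is the lifting that breaks down.
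\end{example}

\begin{example}[{\itshape cf.} {\cite[Section 3]{GH}}]
Take $R=k[x,y,z]$ and $Q=(x,y)\cap(x,z)\cap(y,z)$, so that $h=2$. The quotient is $F$-pure, since $Q$ is generated by squarefree monomials. The element $xyz$ lies in $Q^{(2)}$, but $Q^2$ is generated in degree four. Hence $Q^{(n+h-1)}\not\subseteq Q\,Q^{(n)}$ for $n=1$.
\end{example}

\end{document}
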